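# Local Rule Sets Capture Polynomial Time: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Givan and McAllester showed that each predicate on terms that is computable in time polynomial in DAG size is represented by a local set of Horn clauses. We give a short, self-contained proof. Two rule schemas compare terms lexicographically, and two more evaluate a universal quantifier by recursion on the input term. As a result, every first-order property of the ordered set of subterms can be derived without negation, and three further schemas run a Turing machine. Neither a traversal of the input nor the Immerman–Vardi theorem is needed. We also give a brief proof that locality is undecidable.

**Keywords:** Descriptive Complexity, Horn Clauses, Local Inference Relations

## 1. Introduction

How much can inference rules compute when a proof may use only terms that are already present in the question? A rule set for which this restriction loses nothing is called *local* [McAllester, 1993]. A fixed rule set has only polynomially many instances over the permitted terms, so its inference relation is decidable in polynomial time if it is local. The main theorem of [Givan and McAllester, 2002] is a converse: every polynomial-time predicate on terms is represented by a local rule set. They derive it from the corresponding theorem for *superficial* rule sets, in which no rule introduces a term.

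Two things make the theorem difficult. First, the rules have no negation. Second, time is measured in DAG size, the number of distinct subterms, and these subterms do not come arranged in a sequence that could serve as a clock. The second difficulty is absent from the related results on cons-free programs with list inputs [Jones, 2001], [Kop, 2017], where the suffixes of the input form such a sequence.

The only earlier proof known to us is that of Givan and McAllester. It obtains a successor relation from a preorder traversal of the input with repetitions deleted. To traverse $f(x,y)$ one must splice the subterms of $x$ out of the traversal of $y$ and locate the last term that survives. In the arXiv version this takes seven predicates and seventeen rule schemas, with the traversal written out for constants and binary symbols. The computation itself is then delegated to the characterization of $P$ by datalog on ordered databases [Vardi, 1982], [Immerman, 1986], [Papadimitriou, 1985].

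In datalog one normally starts with a successor relation and obtains universal quantification by stepping along it [Blass and Gurevich, 1987]. Our observation is that on terms it is easier to go the other way. A property holds of all subterms of $f(x,y)$ exactly when it holds of $f(x,y)$, of all subterms of $x$, and of all subterms of $y$. This recursion is a Horn clause. It ignores sharing, because checking a subterm twice does no harm, whereas listing it twice does. Once the quantifier is available, any linear order yields a successor relation:

$$x<y\ \wedge\ \forall z\,(z\le x\ \vee\ y\le z). \tag{1}$$

We can therefore use the lexicographic order, which does not depend on the input at all. The order also supplies disequality, and with it all the negation we need. One lemma records these facts for all arities. After that lemma, a direct machine simulation is short enough to give in full.

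The individual devices are not new. Lexicographic comparison of terms is standard. Lisitsa and Sazonov capture polynomial time on strongly extensional graphs by defining an order on them, though in a fixed-point logic where negation and universal quantification are primitive [Lisitsa and Sazonov, 1997]. The correspondence between bounded quantifiers and recursion is familiar in logic programming [Voronkov, 1992], [Apt, 1996]. Our simulation is the usual computation table [Cook, 1971], [Dantsin et al., 2001]. The "mentioned" predicate at the end of Section 3 and the transformation in Section 4 are taken from Givan and McAllester, and we verify both.

## 2. TERMS, RULES AND LOCALITY

We begin by fixing notation. Constants are function symbols with no arguments, and a bar denotes a tuple. A term *appears in* an atomic formula if it is an argument of that formula or a subterm of an argument.

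**Definition 1.** A *rule set* $R$ is a finite set of Horn clauses $\Psi_1,\ldots,\Psi_m\Rightarrow\Phi$ with $m\ge0$. Let $\Sigma$ be a set of ground atomic formulas. A *derivation* from $\Sigma$ is a finite tree of ground atomic formulas in which each node either is a leaf belonging to $\Sigma$ or follows from its children by an instance of a rule. We write $\Sigma\vdash_R\Phi$ if some derivation from $\Sigma$ has root $\Phi$, and we omit $\Sigma$ when it is empty.

This is the usual description of first-order entailment for Horn clauses.

**Definition 2.** $R$ is *local* if, whenever $\Sigma\vdash_R\Phi$, this has a derivation in which only terms appearing in $\Sigma$ or $\Phi$ appear. $R$ is *superficial* if, in each of its rules, all terms appearing in the conclusion appear among the antecedents.

**Definition 3.** The *DAG size* of a term is the number of its distinct subterms. Let $\tilde Q$ be a predicate on $k\ge1$ ground terms over a finite signature $F$. We call $\tilde Q$ a *polynomial-time predicate* if it can be decided, from the DAGs of its arguments, in time polynomial in the sum of their DAG sizes.

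## 3. REPRESENTING P BY SUPERFICIAL RULES

This section contains the main argument.

**Theorem 1:** (Superficial Representation) [Givan and McAllester, 2002] For each polynomial-time predicate $\tilde Q$ there is a superficial rule set $S$ such that, for all ground terms $t_1,\ldots,t_k$ over $F$,

$$\tilde Q(t_1,\ldots,t_k)\quad\text{if and only if}\quad \mathtt{INPUT}(t_1,\ldots,t_k)\vdash_S\mathtt{ACCEPT}.$$

Fix a linear order on $F$. For ground terms, let $u<v$ mean that the prefix notation of $u$ comes before that of $v$ in dictionary order. This is a strict linear order. For example, if the symbols are ordered $a,b,f$, then the subterms of $f(f(b,a),b)$ are ordered

$$a<b<f(b,a)<f(f(b,a),b).$$

**Definition 4.** Given an input $\bar t=(t_1,\ldots,t_k)$, let $D$ be the set of all subterms of the $t_i$. The *subterm structure* of $\bar t$ has universe $D$ and the following *basic relations*: equality, the order $<$, the relation $\mathtt{INPUT}=\{\bar t\}$, and for each $f\in F$ the relation $G_f(x,\bar y)$ meaning $x=f(\bar y)$.

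**Definition 5.** A derivation from $\mathtt{INPUT}(\bar t)$ is *confined* if all terms appearing in it belong to $D$.

We work with confined derivations until the last step of the proof, where we make the rules enforce confinement themselves.

**Lemma 1:** (First-order Lemma) Given finitely many first-order formulas $\varphi(\bar x)$ over the basic relations, there is a rule set, with a predicate symbol $[\varphi]$ for each of them, that has the following property. For every input and every tuple $\bar u$ from $D$, the formula $[\varphi](\bar u)$ has a confined derivation if and only if $\varphi(\bar u)$ is true in the subterm structure.

**Proof:** In this proof "derivable" means derivable by a confined derivation.

*Basic relations.* No rule will conclude $\mathtt{INPUT}$. Treating $=$ as an ordinary predicate symbol, the rules $\Rightarrow x=x$ and $\Rightarrow G_f(f(\bar y),\bar y)$ derive exactly the true instances of $=$ and $G_f$. For the order we use

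$$\begin{aligned}&\Rightarrow f(\bar x)<g(\bar y)\\ u<v&\Rightarrow f(\bar x,u,\bar y)<f(\bar x,v,\bar z).\end{aligned}\tag{2}$$

There is one rule of the first kind for each $f$ preceding $g$, and one of the second kind for each $f$ and each argument position. The prefix notation of a term is never a proper initial segment of that of another. So two distinct terms are ordered by their outermost symbols if these differ, and otherwise by their first differing arguments. Hence the rules are sound. Since those arguments again lie in $D$, induction on the left-hand term shows that every true comparison in $D$ is derivable.

*Negation.* Push all negations down to the atoms and remove them by the following equivalences, which hold in every subterm structure.

$$\begin{aligned}
x\ne y\ &\leftrightarrow\ x<y\vee y<x\\
\neg(x<y)\ &\leftrightarrow\ x=y\vee y<x\\
\neg\mathtt{INPUT}(\bar x)\ &\leftrightarrow\ \exists\bar z\,(\mathtt{INPUT}(\bar z)\wedge\bar z\ne\bar x)\\
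\neg G_f(x,\bar y)\ &\leftrightarrow\ \exists\bar z\,(G_f(x,\bar z)\wedge\bar z\ne\bar y)\ \vee\ \textstyle\bigvee_{g\ne f}\exists\bar z\,G_g(x,\bar z)
\end{aligned}\tag{3}$$

Here $\bar z\ne\bar y$ abbreviates $\bigvee_i(z_i<y_i\vee y_i<z_i)$. An empty disjunction is false and may be written $x<x$.

*Connectives and quantifiers.* We now use induction on negation-free formulas, taking fresh predicate symbols at each step. For an atom $\alpha$, and for $\wedge$, $\vee$ and $\exists$, the following rules restate the definition of truth. The tuple $\bar x$ is any list of distinct variables that includes the free ones.

$$\begin{aligned}
\alpha&\Rightarrow[\alpha](\bar x) &\qquad [\varphi_1](\bar x),\,[\varphi_2](\bar x)&\Rightarrow[\varphi_1\wedge\varphi_2](\bar x)\\
[\varphi](\bar x,y)&\Rightarrow[\exists y\,\varphi](\bar x) & [\varphi_i](\bar x)&\Rightarrow[\varphi_1\vee\varphi_2](\bar x)\quad(i=1,2)
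\end{aligned}\tag{4}$$

For $\forall y\,\varphi$ take a fresh predicate $A$ and the rules below, the first for each $f\in F$, constants included.

$$\begin{aligned}
[\varphi](\bar x,f(y_1,\ldots,y_m)),\ A(\bar x,y_1),\ldots,A(\bar x,y_m)&\Rightarrow A(\bar x,f(y_1,\ldots,y_m))\\
\mathtt{INPUT}(z_1,\ldots,z_k),\ A(\bar x,z_1),\ldots,A(\bar x,z_k)&\Rightarrow[\forall y\,\varphi](\bar x)
\end{aligned}\tag{5}$$

By induction on $v\in D$, the formula $A(\bar u,v)$ is derivable exactly when $\varphi(\bar u,w)$ is true for every subterm $w$ of $v$. The subterms of $t_1,\ldots,t_k$ make up $D$, so the second rule derives exactly the true instances of $\forall y\,\varphi$. ❑

**Proof:** (Theorem 1) We write the input as a word, describe the computation table of a machine on that word, and derive the table by rules.

*The word.* Let $u_0<\cdots<u_{n-1}$ be the elements of $D$. Form a word of length $n^2$ whose letter at position $in+j$, for $0\le i,j<n$, is the triple

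$$\big(\text{the outermost symbol of }u_i,\quad\{l: u_j\text{ is argument }l\text{ of }u_i\},\quad\{l:u_j=t_l\}\big).$$

The alphabet is finite and depends only on $F$ and $k$. The statement that a pair $(x,y)=(u_i,u_j)$ receives a given letter is first-order, since it is a Boolean combination of the formulas

$$\exists\bar z\,G_f(x,\bar z),\qquad\exists\bar z\,(G_f(x,\bar z)\wedge z_l=y),\qquad\exists\bar z\,(\mathtt{INPUT}(\bar z)\wedge z_l=y).$$

*The table.* The word is a labeled adjacency matrix. The DAGs of $t_1,\ldots,t_k$, each of size at most $n$, can be read from it in polynomial time. Thus some deterministic one-tape Turing machine, given this word, decides $\tilde Q(\bar t)$ in time polynomial in $n$. We take it to start on cell $0$ in a nonaccepting state and never to move left of that cell. After halting it repeats its configuration.

Choose $d\ge2$ so that, whenever $n\ge2$, the machine halts in fewer than $N=n^d$ steps. Suppose for now that $n\ge2$. The head stays within cells $0,\ldots,N-1$, so we may join these cells into a ring without changing the run. Let $T(s,p)$ be the *content* of cell $p$ after $s$ steps, meaning its letter together with the state if the head is there. There is a function $\delta$ on the finite set of contents, depending only on the machine, such that

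$$T(s+1,q)=\delta\big(T(s,q-1),\,T(s,q),\,T(s,q+1)\big),\tag{6}$$

with cell numbers taken modulo $N$.

*The formulas.* Identify the $d$-tuple $(u_{i_1},\ldots,u_{i_d})$ with the number whose digits in base $n$ are $i_1,\ldots,i_d$. The numerical order $\bar p\prec\bar q$ is expressed by $\bigvee_j\big(p_j<q_j\wedge\bigwedge_{i<j}p_i=q_i\big)$. The statements $\bar p=0$, $\bar p=N-1$ and $\bar q=\bar p+1$ are then expressed by

$$\neg\exists\bar z\,(\bar z\prec\bar p),\qquad\neg\exists\bar z\,(\bar p\prec\bar z),\qquad\bar p\prec\bar q\wedge\neg\exists\bar z\,(\bar p\prec\bar z\wedge\bar z\prec\bar q).$$

Consequently the following are first-order formulas that do not depend on the input.

- $\mathrm{Step}(\bar s,\bar s',\bar p,\bar q,\bar r)$ says that $\bar s'=\bar s+1$, and that $\bar q\equiv\bar p+1$ and $\bar r\equiv\bar q+1$ modulo $N$.
- $\mathrm{Start}_a(\bar s,\bar p)$, for each content $a$, says that $\bar s=0$ and that cell $\bar p$ initially has content $a$. The letter in that cell is the letter of the pair $(p_{d-1},p_d)$ if $p_1,\ldots,p_{d-2}$ all equal the least element of $D$, and is blank otherwise. The cell carries the initial state if $\bar p=0$, and no state otherwise.

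*The rules.* Apply Lemma 1 to these formulas. Introduce a new predicate $C_a$ for each content $a$, and add the following rules for all contents $a,b,c$.

$$\begin{aligned}
[\mathrm{Start}_a](\bar s,\bar p)&\Rightarrow C_a(\bar s,\bar p)\\
[\mathrm{Step}](\bar s,\bar s',\bar p,\bar q,\bar r),\ C_a(\bar s,\bar p),\ C_b(\bar s,\bar q),\ C_c(\bar s,\bar r)&\Rightarrow C_{\delta(a,b,c)}(\bar s',\bar q)\\
C_a(\bar s,\bar p)&\Rightarrow\mathtt{ACCEPT}
\end{aligned}\tag{7}$$

The last rule is included only when $a$ carries the accepting state. Only the first schema yields facts at time $0$, and only the second yields them at later times. By (6) and induction on $\bar s$, the formula $C_a(\bar s,\bar p)$ therefore has a confined derivation exactly when $a=T(\bar s,\bar p)$. So $\mathtt{ACCEPT}$ has a confined derivation exactly when $\tilde Q(\bar t)$ holds.

If $n=1$, then $\mathrm{Step}$ is empty and the initial state is nonaccepting, so (7) gives no confined derivation of $\mathtt{ACCEPT}$. In this case the input is $(e,\ldots,e)$ for a constant $e$. We add $\mathtt{INPUT}(e,\ldots,e)\Rightarrow\mathtt{ACCEPT}$ for each constant $e$ such that $\tilde Q(e,\ldots,e)$ holds. This settles the case $n=1$ and affects no other input.

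*Confinement.* Let $\mathtt M$ be a new predicate. To each rule so far, add an antecedent $\mathtt M(u)$ for every term $u$ appearing in that rule. Then add all rules of the forms

$$\mathtt{INPUT}(\bar z)\Rightarrow\mathtt M(z_i),\qquad\mathtt M(f(\bar y))\Rightarrow\mathtt M(y_i).\tag{8}$$

The resulting rule set $S$ is superficial. From $\mathtt{INPUT}(\bar t)$ it derives $\mathtt M(u)$ exactly for $u\in D$. The added antecedents thus permit precisely those instances of the earlier rules whose terms lie in $D$. Hence $\mathtt{INPUT}(\bar t)\vdash_S\mathtt{ACCEPT}$ if and only if $\mathtt{ACCEPT}$ had a confined derivation, that is, if and only if $\tilde Q(\bar t)$. ❑ (Theorem 1)

## 4. REPRESENTING P BY LOCAL RULES

The main theorem follows by moving the input from the premise into the query.

**Theorem 2:** (Local Representation) [Givan and McAllester, 2002] For each polynomial-time predicate $\tilde Q$ there is a local rule set $R$, with a predicate symbol $Q$, such that for all ground terms $t_1,\ldots,t_k$ over $F$,

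$$\tilde Q(t_1,\ldots,t_k)\quad\text{if and only if}\quad\vdash_R Q(t_1,\ldots,t_k).$$

**Proof:** (Theorem 2) Take $S$ from Theorem 1, and let $\bar z$ be $k$ fresh variables. Form $R$ by replacing each atomic formula $P(\bar u)$ in $S$ with $P'(\bar z,\bar u)$, where $P'$ is a new symbol, and adding

$$\Rightarrow\mathtt{INPUT}'(\bar z,\bar z),\qquad\mathtt{ACCEPT}'(\bar z)\Rightarrow Q(\bar z).\tag{9}$$

Within any rule of $R$, all formulas have the same first $k$ arguments. The same is therefore true within any derivation tree.

We have $\vdash_R Q(\bar t)$ exactly when $\vdash_R\mathtt{ACCEPT}'(\bar t)$. Erasing the primes and the first $k$ arguments turns a derivation of the latter into an $S$-derivation of $\mathtt{ACCEPT}$ from $\mathtt{INPUT}(\bar t)$. Inserting them does the reverse. So $R$ represents $\tilde Q$.

For locality, consider any $R$-derivation of any $\Phi$ from any $\Sigma$. By the superficiality of $S$ and the form of (9), a term appearing in the conclusion of a step appears in an antecedent of that step or within its first $k$ arguments. Those arguments appear in $\Phi$. By induction from the leaves, every term in the derivation appears in $\Sigma$ or $\Phi$. ❑ (Theorem 2)

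## 5. UNDECIDABILITY OF LOCALITY

Givan and McAllester also prove that locality is undecidable, using rules that check an encoded Turing machine computation. We keep their device of a final rule that forgets a witness, but apply it to Post's correspondence problem, so that the whole rule set fits in three lines. This section is independent of the previous two.

**Theorem 3:** [Givan and McAllester, 2002] No algorithm decides whether a rule set is local.

**Proof:** Given finitely many pairs $(u_i,v_i)$ of nonempty words, it is undecidable whether $u_{i_1}\cdots u_{i_m}=v_{i_1}\cdots v_{i_m}$ for some sequence of indices with $m\ge1$ [Post, 1946]. Regard letters as unary function symbols and words as their compositions, and let $e$ be a constant. Take the following rules, for all indices $i$ and letters $a$.

$$\begin{aligned}&\Rightarrow P(z,z,z)\\ P(z,u_i(x),v_i(y))&\Rightarrow P(z,x,y)\\ P(a(z),e,e)&\Rightarrow\mathtt{YES}\end{aligned}\tag{10}$$

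Every derivation is a chain. A chain that starts with the first rule at $P(t,t,t)$ can reach $\mathtt{YES}$ exactly when $t=u_{i_1}\cdots u_{i_m}(e)=v_{i_1}\cdots v_{i_m}(e)$ for some sequence with $m\ge1$.

If the problem has a solution, then $\vdash\mathtt{YES}$. Every derivation of this uses a term, while the query contains none, so the rule set is not local.

Suppose there is no solution. The last two schemas are superficial, so all terms in a chain appear in its first formula. If that formula belongs to $\Sigma$, the chain meets the condition for locality. Otherwise the chain starts with the first rule at some $P(t,t,t)$ and cannot reach $\mathtt{YES}$. Its last formula then contains $t$, and the condition is met again. So the rule set is local. ❑

## 6. REMAINING QUESTIONS

Givan and McAllester conjecture that any rule set with a polynomial-time inference relation can be conservatively extended to a local one. Our argument does not decide this. The rules in (5) rely on the input being presented in a single formula, and Horn clauses cannot certify that they have examined every member of an arbitrary premise set. Another question concerns efficiency, which we have ignored. How closely can the cost of bottom-up evaluation of a representing rule set match the running time of the original algorithm?
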